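\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ter}{Terminology}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hil}{\mathsf{Hil}}
\newcommand{\HH}{\textup{H}}
\newcommand{\CH}{\textup{CH}}
\newcommand{\Az}{\textup{A}_{0}}
\newcommand{\E}{\textup{E}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title[0-cycles on fibrations: a short proof]
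{A short proof of the local-global principle for 0-cycles on fibrations over rationally connected bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words} : zero-cycles, fibration method, Brauer--Manin obstruction}
\thanks{\textit{MSC 2020} : 14G12 (11G35, 14C25)}

\begin{abstract}
We give a short proof of two theorems of Y.~Liang on the Brauer--Manin obstruction for 0-cycles on the total space of a fibration. The fibration is either split in codimension $1$ or has a 0-cycle of degree $1$ on its generic fibre. We first trade the local 0-cycles for local points over one finite extension, by an argument in which the fibration plays no role. A single application of the fibration method over that field then proves both theorems in their original generality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth proper geometrically integral variety over a number field $k$. Conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito, in the form given in \cite[\S 1.1]{Wit}, predict that the complex
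$$\varprojlim_{n}\CH_{0}(X)/n\to\prod_{v\in\Omega_{k}}\varprojlim_{n}\CH'_{0}(X_{k_v})/n\to\Hom(\Br X,\Q/\Z)\leqno(\E)$$
is exact. Since Salberger's work on conic bundles \cite{Sal}, much of the evidence has come from fibrations over a curve or a projective space; see \cite{CTSSD}, \cite{Wit} and \cite{HW}.

Liang \cite{Liang} reached other bases, such as Ch\^atelet surfaces, by assuming that the Brauer--Manin obstruction controls the rational points of the base over finite extensions of $k$. His theorems extend his earlier passage from rational points to 0-cycles \cite{LiaENS}, which is the case of the identity fibration. Products were studied further in \cite{LiaProd}. For general fibrations we know of no proof other than the original one.

\subsection{Our results}
We give a simpler proof of the main theorems of \cite{Liang}, stated in full as Theorems \ref{thm-split} and \ref{thm-section} below. For rationally connected varieties they read as follows.

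\begin{thm}[Liang; \textit{cf.} Theorems \ref{thm-split} and \ref{thm-section}]\label{thm-intro}
Let $X$ and $B$ be smooth proper geometrically rationally connected varieties over $k$, and let $f:X\to B$ be dominant with geometrically integral generic fibre. Assume that $B(K)$ is dense in the Brauer--Manin set of $B_K$ for every finite extension $K/k$. Then $(\E)$ is exact for $X$ in each of the following cases.
\begin{enumerate}
\item The morphism $f$ is split in codimension $1$ and, for every $K$, its smooth fibres over $K$-points satisfy weak approximation for 0-cycles of degree $1$.
\item The generic fibre is geometrically rationally connected and has a 0-cycle of degree $1$ and, for every $K$, the sequence $(\E)$ is exact for the smooth fibres over $K$-points.
\end{enumerate}
\end{thm}

The original proof follows cycles, Brauer groups and Hilbertian subsets through the tower $X\times\P^1\to B\times\P^1\to\P^1$. We separate the change of field from the fibration. Lemma \ref{points} turns local 0-cycles into local points at \emph{all} places of a field $K$, orthogonal to a given finite group of possibly ramified Brauer classes. It holds for every $X$ and does not mention $f$. The bad places and the Hilbertian conditions of the fibration argument are chosen afterwards, over $K$. This removes four parts of the original proof.
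\begin{itemize}
\item[-] There is no auxiliary $\P^1$. Hence we need no separable cycles, no relative moving lemma, no Hilbert irreducibility for 0-cycles, and no Hilbertian subsets indexed by the points of another Hilbertian subset.
\item[-] One surjectivity statement, Lemma \ref{lift}, replaces three comparison isomorphisms of Brauer groups: base change for $B$, base change for the generic fibre, and specialization.
\item[-] In the split case, \cite{Liang} needs a version of Denef's theorem \cite{Den} that is uniform in all finite extensions, and justifies it by inspection of Denef's proof. For us the published statement suffices.
\item[-] A direct argument replaces Wittenberg's reduction \cite[Prop.~3.1]{Wit} in the passage to $(\E)$.
\end{itemize}
Apart from textbook facts, we quote only the results listed in \S\ref{prelim}, all of which also underlie \cite{Liang}.

Our contribution is this separation and the common proof that it gives. The individual techniques have earlier sources. Replacing 0-cycles by points over an extension is Liang's idea \cite{LiaENS}; see also \cite[\S 15.2]{CTS} for the use of Krasner's lemma, and \cite{BB}, \cite{Zha}, \cite[Prop.~3.2]{Bal} for arguments related to Lemma \ref{points}. The first half of the proof of that lemma is Harari's formal lemma, in the form for 0-cycles of \cite[Lem.~4.5]{CTSSD}. Lemma \ref{lift} is a version of Harari's specialization theorem \cite{Har94,Har97}, and its proof with torsion coefficients is adapted from Harpaz and Wittenberg \cite[\S 4]{HW}. The choice of a fibre follows Harari's argument for rational points \cite[Thm.~3]{Har07}, as it does in \cite{Liang}. The treatment of profinite degrees comes from \cite[Rem.~1.1(iv)]{Wit}. A more general passage from weak approximation to $(\E)$ is given in \cite[Prop.~4.4]{Bal}.

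\section{Main results and applications}

\subsection{Notation and terminology}
Throughout, $k$ is a number field and $\Omega_k$ is its set of places. For a finite extension $L/k$, let $\K_L$ be the class of finite extensions $K/k$ such that $K\otimes_kL$ is a field. Enlarging $L$ shrinks $\K_L$.

Let $Y$ be a variety over a field $F$. We put $\Br Y=\HH^2_{\textup{\'et}}(Y,\G_m)$, and $\Br Y/\Br F$ is the cokernel of $\Br F\to\Br Y$. For $F'/F$ finite, $N_{F'|F}$ is the push-forward of 0-cycles along $Y_{F'}\to Y$. If $Y$ is proper, $\Az(Y)$ is the kernel of $\deg:\CH_0(Y)\to\Z$. In $(\E)$, the group $\CH'_0(X_{k_v})$ is $\CH_0(X_{k_v})$ for finite $v$, and its quotient by $N_{\bar k_v|k_v}\CH_0(X_{\bar k_v})$ for archimedean $v$.

For a $k$-variety $Y$, a class $b\in\Br Y$ and a 0-cycle $z=\sum n_QQ$ on $Y_{k_v}$, put
$$\langle z,b\rangle_v=\sum n_Q\inv_{k_v(Q)}b(Q)\in\Q/\Z.$$
If $Y$ is proper, this depends only on the class of $z$ in $\CH'_0(Y_{k_v})$, and $\langle-,b\rangle_v=0$ for almost all $v$. A family $\{z_v\}_{v\in\Omega_k}$ is \emph{orthogonal} to $b$ if the $\langle z_v,b\rangle_v$ are almost all zero and have sum zero. By reciprocity, a family whose members all have the same degree is orthogonal to $\Br k$.

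\begin{ter}
Let $Y$ be smooth, proper and geometrically integral over $k$. A family $\{z_v\}_{v\in\Omega_k}$ of local 0-cycles of degree $\delta$ is \emph{approximable modulo $n$} if, for each finite $S\subset\Omega_k$, some 0-cycle of degree $\delta$ on $Y$ agrees with $z_v$ in $\CH_0(Y_{k_v})/n$ for all $v\in S$.

\emph{Weak approximation for 0-cycles of degree $\delta$} means that every such family is approximable modulo every $n\geq1$. The \emph{Hasse principle} is the same assertion for $n=1$ alone. The \emph{Brauer--Manin obstruction is the only obstruction} to one of these properties if the assertion holds for the families orthogonal to $\Br Y$. The \emph{Brauer--Manin set} of $Y$ consists of the elements of $\prod_vY(k_v)$ orthogonal to $\Br Y$.
\end{ter}

\begin{defn}
Let $Z\to U$ be a connected finite \'etale cover of a dense open subset of a smooth geometrically integral variety $B$. The closed points of $U$ with connected fibre form a \emph{generalized Hilbertian subset} of $B$.
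\end{defn}

\begin{defn}\label{def-split}
A dominant morphism $f:X\to B$ of smooth proper geometrically integral $k$-varieties, with geometrically integral generic fibre $X_\eta$, is \emph{split in codimension $1$} if the following holds. Over each discrete valuation ring $R\supset k$ with fraction field $k(B)$, the variety $X_\eta$ has a regular, proper and flat model whose special fibre has a geometrically integral component of multiplicity $1$.
\end{defn}

\begin{defn}
A smooth proper geometrically integral variety $Y$ over a field $F$ of characteristic $0$ \emph{satisfies} (H) if $\HH^1(Y,\mathcal O_Y)=\HH^2(Y,\mathcal O_Y)=0$ and the N\'eron--Severi group of $Y_{\bar F}$ is torsion-free.
\end{defn}

Under (H), the group $\Pic Y_{\bar F}$ is free of finite rank, and $\Br Y_{\bar F}$ and $\Br Y/\Br F$ are finite \cite[\S 5.5]{CTS}.

\subsection{Statements of the main results}
Let $X$ and $B$ be smooth proper geometrically integral $k$-varieties, and let $f:X\to B$ be dominant with geometrically integral generic fibre $X_\eta$. Fix a finite extension $L/k$. For $\theta\in B(K)$, the fibre $X_\theta$ is regarded as a $K$-variety. The two theorems share the following conditions, numbered as in \cite{Liang}.
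\begin{enumerate}
\item[3.1.] The base $B$ satisfies (H).
\item[3.2.] For every $K\in\K_L$, the set $B(K)$ is dense in the Brauer--Manin set of $B_K$.
\item[4.] The group $\Pic X_{\bar k}$ is torsion-free and $\Az(X_{\overline{k(X)}})=0$.
\end{enumerate}

\begin{thm}[Liang]\label{thm-split}
Assume \textup{3.1}, \textup{3.2} and the following.
\begin{enumerate}
\item[1.] The morphism $f$ is split in codimension $1$.
\item[2.] For every $K\in\K_L$, weak approximation (resp.\ the Hasse principle) for 0-cycles of degree $1$ holds on $X_\theta$ for all $K$-points $\theta$ of some generalized Hilbertian subset $\Hil_K$ of $B_K$.
\end{enumerate}
Then, for 0-cycles of any degree $\delta$ on $X$, the only obstruction to weak approximation (resp.\ to the Hasse principle) is the Brauer--Manin obstruction. In the case of weak approximation, if condition \textup{4} also holds, then $(\E)$ is exact for $X$.
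\end{thm}

\begin{thm}[Liang]\label{thm-section}
Assume \textup{3.1}, \textup{3.2} and the following.
\begin{enumerate}
\item[1.1.] The $k(B)$-variety $X_\eta$ satisfies \textup{(H)}.
\item[1.2.] There is a 0-cycle of degree $1$ on $X_\eta$.
\item[2.] For every $K\in\K_L$ and all $K$-points $\theta$ of some generalized Hilbertian subset $\Hil_K$ of $B_K$, the only obstruction to weak approximation (resp.\ to the Hasse principle) for 0-cycles of degree $1$ on $X_\theta$ is the Brauer--Manin obstruction.
\end{enumerate}
Then all the conclusions of Theorem \ref{thm-split} hold.
\end{thm}

\subsection{Several remarks on the theorems}

\begin{rem}
The hypotheses on the fibres enter only through properties (i) and (ii) in Step 1 of the proof. So hypothesis 1 of Theorem \ref{thm-split} can be weakened. It is enough that there be a dense open $U\subset B$ such that, for each $K\in\K_L$, all fibres over $U(K)$ have local 0-cycles of degree $1$ outside one finite set of places of $K$. Unlike in hypothesis $1'$ of \cite[\S 2.3]{Liang}, this set may depend arbitrarily on $K$.
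\end{rem}

\begin{rem}
For the Hasse principle, Theorem \ref{thm-section} needs neither 1.1 nor 2. Indeed 1.2 puts a global 0-cycle of degree $1$ on every fibre over a dense open subset of $B$, so (i) and (ii) hold with $\Gamma=0$ and $n=1$.
\end{rem}

\subsection{Applications}
A smooth proper geometrically rationally connected variety in characteristic $0$ satisfies (H), and its group $\Az$ vanishes over algebraically closed fields. Moreover, if $(\E)$ is exact for a variety, then the Brauer--Manin obstruction is the only one to weak approximation for its 0-cycles of degree $1$ (\cite[Rem.~1.1(iii)]{Wit} and \cite[Prop.~2.2.1]{LiaENS}). Theorem \ref{thm-intro} therefore follows from the two theorems with $L=k$. Explicit bases and fibres to which they apply are listed in \cite[\S 2.4]{Liang}.

\section{Proofs of the theorems}

\subsection{Preliminaries for the proofs}\label{prelim}
We quote five published results. The fourth serves only for Theorem \ref{thm-split}, and the fifth only for $(\E)$.

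\begin{lem}[Continuity {\cite[Lem.~1.8]{Wit}, \cite[\S 10.5]{CTS}}]\label{cont}
Let $Y$ be a smooth proper variety over a local field $F$ of characteristic $0$. For $n\geq1$, the map $Y(F)\to\CH_0(Y)/n$ is locally constant. For $V\subset Y$ open and $b\in\Br V$, so is the evaluation map $b:V(F)\to\Br F$.
\end{lem}

The first assertion reduces to the projective case: a birational morphism $Y'\to Y$ with $Y'$ smooth and projective induces a surjection $Y'(F)\to Y(F)$ of compact spaces, which is a quotient map.

\begin{lem}[Harari {\cite[Thm.~2.1.1]{Har94}}]\label{harari}
Let $V$ be a dense open subset of a smooth proper geometrically integral $k$-variety $X$. If $b\in\Br V$ does not belong to $\Br X$, then $b$ takes a non-zero value on $V(k_v)$ for infinitely many $v$.
\end{lem}

\begin{lem}[Ekedahl {\cite{Eke}, \cite[Thm.~3.5.3]{Ser}}]\label{ekedahl}
Let $Y$ be a smooth geometrically integral variety over a number field $K$, let $\mathsf H$ be a finite intersection of generalized Hilbertian subsets of $Y$, and let $T\subset\Omega_K$ be finite. There are a finite set $T'\subset\Omega_K\setminus T$ and a nonempty open subset $\mathcal W\subset\prod_{w\in T'}Y(K_w)$ such that every $K$-point of $Y$ lying in $\mathcal W$ belongs to $\mathsf H$.
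\end{lem}

This is the cited theorem for the set $Y(K)\setminus\mathsf H$, which is thin \cite[\S 3.3]{Ser}.

\begin{lem}[Denef {\cite[\S 1]{Den}}; see also \cite{LSS}]\label{denef}
If $f:X\to B$ is split in codimension $1$ and $K/k$ is finite, then $X(K_w)\to B(K_w)$ is surjective for almost all $w\in\Omega_K$.
\end{lem}

This is Denef's theorem for $f_K$, which is again split in codimension $1$. Indeed, a discrete valuation ring $R'\supset K$ of $K(B)$ is a localization of the \'etale $R$-algebra $R\otimes_kK$, where $R=R'\cap k(B)$. So a model over $R$ as in Definition \ref{def-split} pulls back to one over $R'$.

\begin{lem}[Bloch--Srinivas, Wittenberg]\label{azero}
If $X$ satisfies condition \textup{4}, then one integer $m\geq1$ kills $\Az(X_F)$ for all fields $F\supset k$, and $\Az(X_{k_v})=0$ for almost all $v$.
\end{lem}

The first assertion comes from the decomposition of the diagonal \cite{BS}; see the proof of \cite[Prop.~11]{CT05}. The second is \cite[Thm.~2.1]{Wit} for the constant family with fibre $X$ over $\P^1$.

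\subsection{Proofs of the main theorems}
We prove two lemmas, and then both theorems at once.

\begin{lem}[From 0-cycles to points]\label{points}
Let $V$ be a dense open subset of a smooth proper geometrically integral $k$-variety $X$, and let $\Lambda\subset\Br V$ be a finite subgroup. Let $\{z_v\}_{v\in\Omega_k}$ be a family of local 0-cycles of degree $\delta$ orthogonal to $\Br X$. Fix a finite extension $L/k$, a finite set $S\subset\Omega_k$ and an integer $n\geq1$. Then there are $K\in\K_L$ and points $x_w\in V(K_w)$, for all $w\in\Omega_K$, such that
\begin{enumerate}
\item[(a)] the family $\{x_w\}$ is orthogonal to $\Lambda$;
\item[(b)] $\sum_{w|v}N_{K_w|k_v}(x_w)=z_v$ in $\CH_0(X_{k_v})/n$ for all $v\in S$;
\item[(c)] $\delta=[K:k]+n\deg c$ for some 0-cycle $c$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Replacing $n$ by a multiple, assume that $n\Lambda=0$. Put $\Lambda_0=\Lambda\cap\Br X$. For $F/k_v$ finite, $V(F)$ is dense in $X(F)$. By Lemma \ref{cont} we may therefore move each $z_v$ into $V$, keeping its degree and its class modulo $n$. The family stays orthogonal to $\Lambda_0$.

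Enlarge $S$ so that, for $v\notin S$, the group $\Lambda_0$ vanishes on all 0-cycles of $X_{k_v}$ and $\Lambda$ vanishes at some point $o_v\in V(k_v)$. For $o_v$ one takes an integral point of a model of $V$ to which $\Lambda$ extends; it exists for almost all $v$ by Lang--Weil and Hensel's lemma.

The character $\sum_{v\in S}\langle z_v,-\rangle_v$ of $\Lambda$ is trivial on $\Lambda_0$. By Lemma \ref{harari}, the characters $\langle x,-\rangle_v$ with $v\notin S$ and $x\in V(k_v)$ have common kernel $\Lambda_0$, so they generate the dual of $\Lambda/\Lambda_0$. Hence our character is cancelled by 0-cycles on $V_{k_v}$ at finitely many places $v\notin S$. Adding multiples of $o_v$ gives these cycles degree $\delta$. Adjoin these places to $S$, with these cycles as the new $z_v$. Then
$$\sum_{v\in S}\langle z_v,b\rangle_v=0\quad\text{for all }b\in\Lambda.\leqno(\star)$$

Fix a closed point $P$ of $V$, of degree $e$. For $v\in S$, make $z_v$ effective by adding $ne$ times an effective 0-cycle on $V_{k_v}$. All degrees are now congruent to $\delta$ modulo $ne$. Adding positive multiples of $nP$ brings them to a common value $d=\delta+rne>0$. These changes affect neither $(\star)$ nor the classes modulo $n$.

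Write $z_v=\sum_iQ_{v,i}$ as a sum of closed points, with repetitions allowed. The \'etale algebra $\prod_ik_v(Q_{v,i})$ is isomorphic to $k_v[t]/(p_v)$ for some monic separable $p_v$ of degree $d$. Pick a finite place $v_0\notin S$ unramified in $L$. By weak approximation, choose a monic $p\in k[t]$ of degree $d$ which is Eisenstein at $v_0$ and close to $p_v$ for $v\in S$. It is still Eisenstein at the places of $L$ above $v_0$, so $K=k[t]/(p)$ belongs to $\K_L$. By Krasner's lemma (or by counting real roots, if $v$ is archimedean),
$$K\otimes_kk_v\simeq\prod_ik_v(Q_{v,i})\quad\text{for }v\in S.$$
Thus the places $w|v$ correspond to the indices $i$, and $Q_{v,i}$ defines a point $x_w\in V(K_w)$ with $N_{K_w|k_v}(x_w)=Q_{v,i}$. For $w$ above $v\notin S$, take $x_w=o_v$. Then (a) is $(\star)$, (b) holds by construction, and (c) holds with $c=-rP$.
\end{proof}

Let $\mu=\varinjlim\mu_n$ be the \'etale sheaf of all roots of unity.

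\begin{lem}[Lifting Brauer classes]\label{lift}
Let $U$ be a smooth geometrically integral $k$-variety. Let $g:V\to U$ be smooth and proper with geometrically integral fibres. Assume that its generic fibre satisfies \textup{(H)} and that $\HH^3(U,\mu)\to\HH^3(V,\mu)$ is injective. Then there is a finite extension $k'/k$ such that, for every $K\in\K_{k'}$, the map $\Br V\to\Br V_\theta/\Br K$ is surjective for all $K$-points $\theta$ of some generalized Hilbertian subset of $U_K$.
\end{lem}

\begin{proof}
Let $V_{\bar\eta}$ be the geometric generic fibre. Since $\Pic V_{\bar\eta}$ is torsion-free, we have $\HH^1(V_{\bar\eta},\mu)=0$. By smooth and proper base change, $R^1g_*\mu=0$, and $R^2g_*\mu$ corresponds to the discrete $\pi_1(U)$-module $M=\HH^2(V_{\bar\eta},\mu)$. In the Kummer sequence
$$0\to\Pic V_{\bar\eta}\otimes\Q/\Z\to M\to\Br V_{\bar\eta}\to0,$$
the group $\Pic V_{\bar\eta}$ is finitely generated and $\Br V_{\bar\eta}$ is finite. An open subgroup of $\Gal(\overline{k(U)}/k(U))$ therefore fixes both $\Pic V_{\bar\eta}$ and a set of lifts of $\Br V_{\bar\eta}$ to $M$. So $\pi_1(U)$ acts on $M$ through a finite quotient $G$.

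Let $U'\to U$ be the corresponding Galois cover, and let $k'$ be the algebraic closure of $k$ in $k(U')$. For $K\in\K_{k'}$ the cover $U'_K\to U_K$ is connected, so it defines a generalized Hilbertian subset. Let $\theta$ be a $K$-point of this subset. Then $\Gal(\bar K/K)$ surjects onto $G$, so its invariants in $\HH^2(V_{\bar\theta},\mu)\simeq M$ are $M^G$. The Leray spectral sequences of $g$ and of $V_\theta\to\Spec K$ give compatible exact sequences
\begin{gather*}
\HH^2(V,\mu)\to M^G\to\HH^3(U,\mu)\to\HH^3(V,\mu),\\
\HH^2(K,\mu)\to\HH^2(V_\theta,\mu)\to M^G.
\end{gather*}
By the first, $\HH^2(V,\mu)$ surjects onto $M^G$. By the second, $\HH^2(V_\theta,\mu)$ is then generated by the images of $\HH^2(V,\mu)$ and $\HH^2(K,\mu)$. Finally, $\HH^2(V_\theta,\mu)$ surjects onto the torsion group $\Br V_\theta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-split} and \ref{thm-section}]
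Fix $n\geq1$, with $n=1$ in the case of the Hasse principle. Let $U\subset B$ be a dense open subset such that $V=f^{-1}(U)\to U$ is smooth with geometrically integral fibres. We are free to shrink $U$ and to enlarge $L$.

\smallskip
\emph{Step 1: two finite groups of Brauer classes.}
Since $k$ is a number field, we have $\HH^3(k,\mu)=\HH^3(k,\G_m)=0$. So Lemma \ref{lift} applies to $B\to\Spec k$, by 3.1. As $\Br B$ is torsion and $\Br B/\Br k$ is finite, after enlarging $L$ we obtain a finite subgroup $\Delta\subset\Br B$ which surjects onto $\Br B_K/\Br K$ for every $K\in\K_L$.

Next we find a finite subgroup $\Gamma\subset\Br V$ with two properties for every $K\in\K_L$.
\begin{enumerate}
\item[(i)] For almost all $w\in\Omega_K$, every fibre $X_\theta$ with $\theta\in U(K)$ has a 0-cycle of degree $1$ over $K_w$ on which $\Gamma$ vanishes.
\item[(ii)] For $\theta\in U(K)$ in some finite intersection $\mathsf H_K$ of generalized Hilbertian subsets, every family of local 0-cycles of degree $1$ on $X_\theta$ orthogonal to $\Gamma$ is approximable modulo $n$.
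\end{enumerate}

For Theorem \ref{thm-split}, take $\Gamma=0$. Then (i) follows from Lemma \ref{denef}, and (ii) is hypothesis 2.

For Theorem \ref{thm-section}, shrink $U$ so that the 0-cycle of degree $1$ on $X_\eta$ extends to a cycle $\sigma=\sum n_jZ_j$ with each $Z_j\subset V$ finite \'etale over $U$. On cohomology with coefficients in $\mu$ or $\G_m$, the formula
$$\sigma^*b=\sum n_j\cores_{Z_j|U}(b|_{Z_j})$$
defines a retraction of $f^*$ which commutes with base change on $U$. Put
$$\Gamma=\Ker(\sigma^*:\Br V\to\Br U),\qquad\text{so that}\qquad\Br V=\Gamma\oplus f^*\Br U.$$
Since $\Br V\subset\Br X_\eta$ and $\sigma^*$ is also a retraction over the generic point, $\Gamma$ embeds into $\Br X_\eta/\Br k(B)$. It is thus finite, by 1.1. For $\theta\in U(K)$, the fibre of $\sigma$ is a 0-cycle of degree $1$ on $X_\theta$, on which $b\in\Gamma$ takes the value $(\sigma^*b)(\theta)=0$. This proves (i). The retraction on $\HH^3$ shows that Lemma \ref{lift} applies to $V\to U$. So, after enlarging $L$, the group $\Gamma$ surjects onto $\Br X_\theta/\Br K$ for the $K$-points $\theta$ of a generalized Hilbertian subset. Intersecting this subset with $\Hil_K$ gives (ii).

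\smallskip
\emph{Step 2: approximation.}
Let $\{z_v\}$ be a family of local 0-cycles of degree $\delta$ orthogonal to $\Br X$, and let $S\subset\Omega_k$ be finite. Lemma \ref{points}, applied to $\Lambda=\Gamma+f^*\Delta$, gives a field $K\in\K_L$, points $x_w\in V(K_w)$ and a 0-cycle $c$.

Choose a finite set $T\subset\Omega_K$ containing the archimedean places, the places above $S$ and the exceptions in (i). Take it so large that, for $w\notin T$, the group $\Lambda$ vanishes at $x_w$ and $\Delta$ vanishes on $B(K_w)$. For $w\in T$, Lemma \ref{cont} gives an open neighbourhood $\mathcal V_w\subset V(K_w)$ of $x_w$ on which the class in $\CH_0(X_{K_w})/n$ and the values of $\Gamma$ are constant. As $f$ is smooth on $V$, the set $f(\mathcal V_w)$ is open in $B(K_w)$.

Let $T'$ and $\mathcal W$ be given by Lemma \ref{ekedahl} for $B_K$, $\mathsf H_K$ and $T$. The family $\{f(x_w)\}$ is orthogonal to $\Delta$ by (a). It remains so when its components at $T'$ are replaced by a point of $\mathcal W$. By the choice of $\Delta$, the new family lies in the Brauer--Manin set of $B_K$. Hence 3.2 gives a point $\theta\in B(K)$ lying in $\prod_{w\in T}f(\mathcal V_w)\times\mathcal W$. In particular $\theta\in U(K)\cap\mathsf H_K$.

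For $w\in T$ choose $y_w\in\mathcal V_w$ above $\theta$. For $w\notin T$ let $y_w$ be a local 0-cycle on $X_\theta$ as in (i). For $b\in\Gamma$, property (a) gives
$$\sum_{w\in\Omega_K}\langle y_w,b\rangle_w=\sum_{w\in T}\langle x_w,b\rangle_w=0.$$
By (ii), there is a 0-cycle $y$ of degree $1$ on $X_\theta\subset X_K$ whose class in $\CH_0(X_{K_w})/n$ is that of $y_w$, hence that of $x_w$, for all $w\in T$. Put $z=N_{K|k}(y)+nc$. It has degree $\delta$ by (c). For $v\in S$, property (b) gives
$$z_{k_v}=\sum_{w|v}N_{K_w|k_v}(y_{K_w})=\sum_{w|v}N_{K_w|k_v}(x_w)=z_v\quad\text{in }\CH_0(X_{k_v})/n.$$
This proves the assertions on weak approximation and on the Hasse principle.

\smallskip
\emph{Step 3: the sequence $(\E)$.}
We are now in the case of weak approximation, and condition 4 holds. Let $m$ be as in Lemma \ref{azero}, and let $\{\hat z_v\}$ lie in the kernel of the second map of $(\E)$. Pair it with the classes of $\Br k$ that are non-trivial at just two places. This shows that the $\hat z_v$ have a common degree $\delta\in\hat\Z$ at the finite places, and degree $\delta$ modulo $2$ at the real places. If $P$ is a closed point of $X$, then $\hat\Z=\Z+\deg(P)\hat\Z$. Subtracting a $\hat\Z$-multiple of $P$, which comes from the first term of $(\E)$, we may assume that $\delta\in\Z$.

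Each $\hat z_v$ is then the class of a 0-cycle $z_v$ of degree $\delta$. Indeed, for finite $v$ we have $\CH_0(X_{k_v})\simeq\Az(X_{k_v})\oplus\Z$, and $m$ kills the first summand. The completion is thus $\Az(X_{k_v})\oplus\hat\Z$, and its elements of integral degree lie in $\CH_0(X_{k_v})$ because $\hat\Z/\Z$ is torsion-free. For archimedean $v$, the group $\CH'_0(X_{k_v})$ is killed by $2$, so it equals its completion. The degree of a representative can be corrected by a norm from $\bar k_v$.

Apply Step 2 to $\{z_v\}$ with $n=m$ and $S=\{v:\Az(X_{k_v})\neq0\}$, which is finite by Lemma \ref{azero}. We obtain a global 0-cycle $z$ of degree $\delta$. For $v\notin S$, the class $z-z_v$ lies in $\Az(X_{k_v})=0$. For $v\in S$, it equals $mu_v$ for some $u_v\in\CH_0(X_{k_v})$. Then $\deg u_v=0$, so $mu_v=0$. Hence $z$ maps to $\{\hat z_v\}$, and $(\E)$ is exact.
\end{proof}

\end{document}
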